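# The Picard sequence of a Hopf–Galois extension without cocommutativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caenepeel and Marcus placed the $H$-Picard group of a faithfully flat $H$-Galois extension $A\supseteq B$ in a four-term exact sequence, for cocommutative $H$. They asked whether cocommutativity can be removed. We obtain a six-term sequence for every Hopf algebra over a field, with the centralizer of $B$ in $A$ replacing the centre of $B$ as coefficient algebra. We determine exactly which classes in $H^2$ can occur as obstructions. For cocommutative $H$ we add a seventh term, and for semisimple cosemisimple $H$ we prove a finiteness theorem.

## 1. Introduction

Throughout, $H$ is a Hopf algebra over a field $k$. Its antipode $S$ need not be bijective. We write $\Delta h=h_1\otimes h_2$ for the coproduct, $\rho(a)=a_0\otimes a_1$ for right coactions, $\mu$ for iterated products and $*$ for convolution. Bimodules are $k$-central, and all rings lie in a fixed universe.

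A *Galois extension* of $B$ is a right $H$-comodule algebra $A$ with $A^{\mathrm{co}H}=B$, faithfully flat as a left $B$-module, such that
$$\mathrm{can}:A\otimes_BA\to A\otimes H,\qquad a\otimes a'\mapsto aa'_0\otimes a'_1$$
is bijective. Put $Z=Z(B)$. The group $\operatorname{Pic}^H(A)$ consists of the isomorphism classes of invertible objects in the category ${}_A\mathcal M^H_A$ of relative Hopf bimodules.

### 1.1. Previous results

For cocommutative $H$, Caenepeel and Marcus [CM, Theorem 1.1] obtained an exact sequence
$$1\to H^1(H,Z)\to \operatorname{Pic}^H(A)\to \operatorname{Pic}(B)^H\to H^2(H,Z)$$
involving Sweedler cohomology [Sw]. It extends the group-graded theorem of Beattie and del Río [BR]. In [CM, §9] they ask for a non-cocommutative version and treat the case $B=k$. To my knowledge the general case has remained open.

Seven-term sequences are known for groups: see Miyashita [Mi], the partial version [DPPR], and most recently Antony and Ginosar [AG]. Yokogawa [Yo] treats finite cocommutative Hopf algebras and commutative extensions. An obstruction in $H^3$ to the existence of extensions is known for strongly graded algebras [CG], and for *cleft* extensions over cocommutative (weak) Hopf algebras [Scha, GR].

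### 1.2. Definitions

A *coefficient algebra* is a nonzero braided commutative Yetter–Drinfeld algebra. Explicitly, it is a right $H$-module algebra and right $H$-comodule algebra $R$ with
$$\rho(r\triangleleft h)=(r_0\triangleleft h_2)\otimes S(h_1)r_1h_3,\qquad rs=s_0(r\triangleleft s_1).$$
For a Galois extension $A$, the centralizer $R=C_A(B)$ is a coefficient algebra under the Miyashita–Ulbrich action [DT2]. This action is characterized by
$$ra=a_0(r\triangleleft a_1)\qquad(r\in R,\ a\in A).\tag{1}$$
We call $R$ *the coefficient algebra of $A$*. Note that $R^{\mathrm{co}H}=Z$.

Let $C^n(H,R)$ be the convolution algebra of linear maps $f:H^{\otimes n}\to R$ satisfying
$$\rho(f(w))=f(w_2)\otimes S(\mu w_1)\,\mu w_3 .\tag{2}$$

Let $Z^1(H,R)$ consist of the invertible $u\in C^1$ with $u(1)=1$ and $u(hg)=(u(h)\triangleleft g_1)u(g_2)$. Its quotient by the subgroup of maps $h\mapsto(z\triangleleft h)z^{-1}$, where $z\in (R^{\mathrm{co}H})^\times$, is the group $H^1(H,R)$.

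Let $Z^2(H,R)$ consist of the invertible $\sigma\in C^2$ with $\sigma(h,1)=\sigma(1,h)=\varepsilon(h)$ and
$$(\sigma(h_1,g_1)\triangleleft l_1)\,\sigma(h_2g_2,l_2)=\sigma(g_1,l_1)\,\sigma(h,g_2l_2).\tag{3}$$
Write $\sigma\sim\tau$ if some invertible $u\in C^1$ with $u(1)=1$ satisfies
$$\sigma(h_1,g_1)\,u(h_2g_2)=(u(h_1)\triangleleft g_1)\,u(g_2)\,\tau(h_2,g_3).\tag{4}$$
The quotient is the pointed set $H^2(H,R)$.

Proposition 3 shows that these quotients make sense when $R$ comes from a Galois extension, and §4 shows that every $R$ does. For cocommutative $H$, condition (2) says that $f$ takes values in $Z$, and we recover Sweedler cohomology in right-handed form. For $R=k$ we recover the lazy cohomology $H^i_\ell(H)$ of [BC].

Let $\mathcal B$ be the category of $B$-bimodules with a $B$-bilinear right $H$-coaction. It is monoidal under $\otimes_B$ with the diagonal coaction. Ordinary bimodules are given the trivial coaction. Put
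$$\operatorname{Pic}(B)^H=\{[M]\in\operatorname{Pic}(B): A\otimes_BM\cong M\otimes_BA\text{ in }\mathcal B\}.$$

A *quasi-Galois extension* is a Galois extension without the associativity axiom. Precisely, it is an object $P\in\mathcal B$, faithfully flat as a left $B$-module, together with a bimodule identification $B=P^{\mathrm{co}H}$ and a product $P\otimes_BP\to P$ in $\mathcal B$ that has unit $1\in B$ and bijective map $\mathrm{can}$. Its isomorphism class *as an object of $\mathcal B$* is its *collective character*.

Let $\operatorname{Col}(B,H)$ be the set of collective characters. For $H=kG$ it is $\operatorname{Hom}(G,\operatorname{Pic}(B))$. Let $\operatorname{Gal}(B,H)$ be the set of Galois extensions up to isomorphism over $B$. Both sets are pointed by $A$, and $\operatorname{Pic}(B)$ acts on both by conjugation (§3).

### 1.3. New results

**Theorem A.** *Let $H$ be any Hopf algebra, and let $A$ be a Galois extension of $B$ with coefficient algebra $R$. There is an exact sequence of pointed sets*
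$$\begin{aligned}1\to H^1(H,R)&\xrightarrow{g_1}\operatorname{Pic}^H(A)\xrightarrow{g_2}\operatorname{Pic}(B)^H\xrightarrow{g_3}H^2(H,R)\\&\xrightarrow{g_4}\operatorname{Gal}(B,H)/\operatorname{Pic}(B)\xrightarrow{g_5}\operatorname{Col}(B,H)/\operatorname{Pic}(B)\end{aligned}$$
*with the following properties.*

1. *The maps $g_1$ and $g_2$ are group homomorphisms.*
2. *The group $\operatorname{Pic}(B)^H$ acts on $H^2(H,R)$, and $g_3$ is the orbit map of the base point. In particular, $g_3$ embeds the coset space $\operatorname{Pic}(B)^H/\operatorname{im}g_2$ in $H^2(H,R)$.*
3. *The nonempty fibres of $g_4$ are the orbits of this action. The target of $g_4$ is the set of $H$-Morita equivalence classes of Galois extensions of $B$.*

For cocommutative $H$, the first four terms form the sequence of [CM]. We check this in §7.

A cocycle $\sigma\in Z^2(H,R)$ determines a twisted coefficient algebra $R_\sigma$, with product $r\circ s=r_0s_0\sigma(r_1,s_1)$ (§4).

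**Theorem B.** *Let $H$ be any Hopf algebra and $R$ any coefficient algebra. Every Galois extension with coefficient algebra $R$ satisfies*
$$\operatorname{im}g_3\subseteq\{[\sigma]\in H^2(H,R):R_\sigma\cong R\text{ as coefficient algebras}\}.$$
*There exists a cleft Galois extension with coefficient algebra $R$ for which equality holds.*

An invertible bimodule $M$ induces an automorphism $\xi_M$ of $Z$, defined by $mz=\xi_M(z)m$.

**Theorem C.** *Let $H$ be cocommutative. Every collective character $\chi$ determines an $H$-module algebra structure on $Z$ and a class $o(\chi)$ in the corresponding Sweedler group $H^3(H,Z)$. This class is trivial if and only if $\chi$ comes from a Galois extension.*

*Let $\operatorname{Gal}_0$ and $\operatorname{Col}_0$ consist of the classes inducing the same action on $Z$ as $A$, and let $\Pi=\{[M]\in\operatorname{Pic}(B):\xi_M\text{ is }H\text{-linear}\}$. Then the following sequence is exact:*
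$$\begin{aligned}1\to H^1(H,Z)&\to\operatorname{Pic}^H(A)\to\operatorname{Pic}(B)^H\to H^2(H,Z)\\&\to\operatorname{Gal}_0/\Pi\to\operatorname{Col}_0/\Pi\xrightarrow{o}H^3(H,Z)/\Pi .\end{aligned}$$

Theorem C needs no cleftness or finiteness assumption. We do not construct a seventh term for non-cocommutative $H$.

**Theorem D.** *Suppose that $k$ is algebraically closed, that $H$ is finite-dimensional, semisimple and cosemisimple, and that $\dim_kC_A(B)<\infty$. Then $H^1(H,R)$ and $H^2(H,R)$ are finite. Hence $g_2$ has finite kernel, and its image has finite index in $\operatorname{Pic}(B)^H$.*

### 1.4. Tools and credit

Besides the Miyashita–Ulbrich structure, we use three standard facts.

* **Descent** [DT2, Schn]. For a Galois extension, $-\otimes_BA$ and $(-)^{\mathrm{co}H}$ are inverse equivalences between right $B$-modules and $\mathcal M_A^H$.
* **Normal bases** [DT1]. A comodule algebra $A$ is *cleft* if it admits a colinear convolution-invertible map $H\to A$. This holds if and only if $\mathrm{can}$ is bijective and $A\cong B\otimes H$ as a left $B$-module and right comodule.
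* **The double** [Ra]. If $H$ is finite-dimensional, semisimple and cosemisimple, then its category of Yetter–Drinfeld modules is semisimple.

Our cohomology is an explicit form of Davydov's idea of twisting a monoidal structure [Da]. Related twistings and cocycles appear in [BT] and [HM], and [FGS] gives a similar reduction of coefficients for additive Davydov–Yetter cohomology. Theorem C follows the pattern of the graded theory [CG]. The proof of Theorem D is the tangent space argument behind Ocneanu rigidity [ENO].

## 2. Twisting the product

Fix a Galois extension $A$ with coefficient algebra $R$. Write $A^n=A^{\otimes_Bn}$, and let $x\mapsto x_0\otimes x_1\in A^n\otimes H^{\otimes n}$ denote the factorwise coaction. For $f:H^{\otimes n}\to R$ put
$$\hat f(x)=\mu(x_0)f(x_1).$$

**Lemma 1.** *The map $f\mapsto\hat f$ is a bijection from $\operatorname{Hom}(H^{\otimes n},R)$ to the set of $B$-bimodule maps $A^n\to A$. It identifies $C^n(H,R)$ with $\operatorname{Hom}_{\mathcal B}(A^n,A)$.*

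*Proof.* Iterating $\mathrm{can}$ gives an isomorphism of $(A,B)$-bimodules
$$A\otimes_BA^n\to A\otimes H^{\otimes n},\qquad a\otimes x\mapsto a\,\mu(x_0)\otimes x_1.$$
Let $X$ be an $(A,B)$-bimodule, and let $X^B$ be its space of $B$-central elements. Then
$${}_B\!\operatorname{Hom}_B(A^n,X)\cong{}_A\!\operatorname{Hom}_B(A\otimes H^{\otimes n},X)\cong\operatorname{Hom}(H^{\otimes n},X^B),$$
with $f$ corresponding to $x\mapsto\mu(x_0)f(x_1)$. Taking $X=A$ proves the first claim.

Now take $X=A\otimes H$, with both actions given through $\rho$. We have
$$\rho\hat f(x)=\rho(\mu x_0)\,\rho(f(x_1)),\qquad \hat f(x_0)\otimes\mu x_1=\rho(\mu x_0)\,\bigl(f(x_2)\otimes S(\mu x_1)\mu x_3\bigr).$$
By the bijection for this $X$, the two left sides agree for all $x$ exactly when (2) holds. ∎

For $\sigma\in C^2$, let $A_\sigma$ be the object $A\in\mathcal B$ with the product $\hat\sigma$:
$$a\circ a'=a_0a'_0\,\sigma(a_1,a'_1).\tag{5}$$

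**Lemma 2.** *The canonical map $\mathrm{can}_\sigma$ of $A_\sigma$ is bijective if and only if $\sigma$ is invertible in $C^2$.*

*Proof.* Let $\mathcal E$ be the algebra of $B$-bilinear, $H\otimes H$-colinear endomorphisms of $A^2$. Because $\circ$ is colinear, $\mathrm{can}_\sigma$ intertwines the factorwise coaction on $A^2$ with the map
$$c\otimes h\mapsto (c_0\otimes h_2)\otimes(c_1S(h_1)\otimes h_3).\tag{6}$$
This also applies to $\mathrm{can}$. Hence $T_\sigma=\mathrm{can}^{-1}\mathrm{can}_\sigma$ lies in $\mathcal E$, and $\mu T_\sigma=\hat\sigma$.

Conversely, if $T\in\mathcal E$, then $\mu T=\hat\sigma$ for a unique $\sigma\in C^2$. Colinearity in the second factor gives $\mathrm{can}\,T=\mathrm{can}_\sigma$. Finally,
$$\mu T_\tau T_\sigma(x)=\hat\tau(T_\sigma x)=\hat\sigma(x_0)\tau(x_1)=\widehat{\sigma*\tau}(x).$$
So $\sigma\mapsto T_\sigma$ is an anti-isomorphism $C^2\to\mathcal E$. An element of $\mathcal E$ is invertible exactly when it is bijective. ∎

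Let $\pi:\operatorname{Gal}(B,H)\to\operatorname{Col}(B,H)$ be the forgetful map. Let $\operatorname{Aut}^H_B(A)$ be the group of comodule algebra automorphisms of $A$ that fix $B$ pointwise.

**Proposition 3.**

(a) *The map $\sigma\mapsto A_\sigma$ induces a bijection from $H^2(H,R)$ onto the fibre of $\pi$ containing $[A]$.*

(b) *The map $u\mapsto\hat u$ is an anti-isomorphism $Z^1(H,R)\to\operatorname{Aut}^H_B(A)$. It sends $h\mapsto(z\triangleleft h)z^{-1}$ to $a\mapsto zaz^{-1}$. These inner automorphisms, for $z\in Z^\times$, form a central subgroup.*

*Proof.* By Lemma 1, the element $1$ is a unit for (5) exactly when $\sigma(h,1)=\sigma(1,h)=\varepsilon(h)$. Colinearity and (1) give
$$(a\circ a')\circ a''=a_0a'_0a''_0\,(\sigma(a_1,a'_1)\triangleleft a''_1)\,\sigma(a_2a'_2,a''_2),$$
$$a\circ(a'\circ a'')=a_0a'_0a''_0\,\sigma(a'_1,a''_1)\,\sigma(a_1,a'_2a''_2).$$
By Lemma 1, associativity is equivalent to (3). The underlying bimodule is unchanged, so Lemma 2 shows that $A_\sigma$ is a Galois extension of $B$ exactly when $\sigma\in Z^2(H,R)$.

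Let $A'$ be a Galois extension and $j:A\to A'$ an isomorphism in $\mathcal B$. On coinvariants, $j$ is multiplication by some $z\in Z^\times$. Replacing $j$ by $z^{-1}j$, we may assume $j(1)=1$. The product of $A'$, transported along $j$, has the form (5) by Lemma 1. So $A'\cong A_\sigma$ over $B$.

The endomorphisms of $A$ in $\mathcal B$ are the maps $\hat u$ with $u\in C^1$, and $\hat u\hat v=\widehat{v*u}$. Moreover,
$$\hat u(a\circ_\sigma a')=a_0a'_0\,\sigma(a_1,a'_1)\,u(a_2a'_2),$$
$$\hat u(a)\circ_\tau\hat u(a')=a_0a'_0\,(u(a_1)\triangleleft a'_1)\,u(a'_2)\,\tau(a_2,a'_3).$$
So $\hat u:A_\sigma\to A_\tau$ is an isomorphism over $B$ exactly when $u$ is invertible, $u(1)=1$, and (4) holds. This proves (a).

Taking $\sigma$ and $\tau$ trivial gives the anti-isomorphism in (b). By (1), $zaz^{-1}=a_0(z\triangleleft a_1)z^{-1}$. This automorphism commutes with every automorphism that fixes $z$. ∎

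## 3. Proof of Theorem A

Let $M$ be an invertible $B$-bimodule with inverse $N$. Write the Morita pairings as products $mn,nm\in B$, so that $(mn)m'=m(nm')$ and $(nm)n'=n(mn')$. The functor
$$X\mapsto{}^MX=M\otimes_BX\otimes_BN$$
is a monoidal autoequivalence of $\mathcal B$, and ${}^M({}^{M'}X)\cong{}^{M\otimes_BM'}X$ monoidally. It is exact and commutes with $-\otimes H$, so it preserves coinvariants and bijectivity of $\mathrm{can}$. It preserves left faithful flatness because $-\otimes_BM$ and $-\otimes_BN$ are equivalences.

Thus $\operatorname{Pic}(B)$ acts on $\operatorname{Gal}(B,H)$ and $\operatorname{Col}(B,H)$, and $\pi$ is equivariant. The product on ${}^MA$ is
$$(m\otimes a\otimes n)(m'\otimes a'\otimes n')=m\otimes a(nm')a'\otimes n'.$$

**Lemma 4.** *Let $A,A'$ be Galois extensions of $B$.*

(a) *Taking coinvariants sends tensor products of relative Hopf bimodules to tensor products over $B$. In particular, it preserves invertibility.*

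(b) *An invertible $B$-bimodule $M$ is isomorphic to $X^{\mathrm{co}H}$ for some invertible $X\in{}_{A'}\mathcal M^H_A$ if and only if $A'\cong{}^MA$ over $B$.*

*Proof.* (a) Let $X\in{}_{A'}\mathcal M^H_A$ and $Y\in{}_A\mathcal M^H_{A''}$, where $A''$ is a third Galois extension. Descent gives
$$X\otimes_AY\cong X^{\mathrm{co}H}\otimes_BY\cong (X^{\mathrm{co}H}\otimes_BY^{\mathrm{co}H})\otimes_BA''.$$
Now take coinvariants.

(b) Put $E={}^MA$. The modules $M\otimes_BA$ and $A\otimes_BN$ form a Morita context between $E$ and $A$. All its structure maps are colinear and both pairings are surjective. So $M\otimes_BA$ is invertible in ${}_E\mathcal M_A^H$, it has coinvariants $M$, and $E=\operatorname{End}_A(M\otimes_BA)$. This proves "if".

Conversely, descent identifies $X$ with $M\otimes_BA$. Since $X$ is invertible, the left action of $A'$ gives an algebra isomorphism $j:A'\to E$ over $B$. Both left actions on $X$ are colinear. Hence, for $a\in A'$, the elements $\rho(j(a))$ and $j(a_0)\otimes a_1$ of $E\otimes H$ both send each coinvariant $x\in X$ to $\rho(ax)$. The coinvariants generate $X$ as a right $A$-module, so these two elements are equal. Thus $j$ is colinear. ∎

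*Proof of Theorem A.* Let $\chi=\pi[A]$. By definition, $\operatorname{Pic}(B)^H$ is the stabilizer of $\chi$. It is therefore a group, and it acts on $\pi^{-1}(\chi)$. By Proposition 3 this fibre is $H^2(H,R)$. Define
$$g_2[X]=[X^{\mathrm{co}H}],\qquad g_3[M]=[{}^MA].$$
By Lemma 4, $g_2$ is a homomorphism whose image is the stabilizer of $[A]$. This gives exactness at $\operatorname{Pic}(B)^H$ and property 2.

For $j\in\operatorname{Aut}_B^H(A)$, let ${}_jA$ be $A$ with its left action twisted by $j$. The proof of Lemma 4, with $M=B$, shows that $\ker g_2$ consists of the classes $[{}_jA]$. The map $x\otimes y\mapsto j'(x)y$ is an isomorphism ${}_jA\otimes_A{}_{j'}A\cong{}_{j'j}A$. So $u\mapsto[{}_{\hat u}A]$ is a homomorphism from $Z^1(H,R)$ onto $\ker g_2$.

The colinear right $A$-linear automorphisms of $A$ are the left multiplications by units of $B$. Hence ${}_jA\cong A$ exactly when $j(a)=zaz^{-1}$ for some $z\in B^\times$. Such a $z$ lies in $Z$, because $j$ fixes $B$. Proposition 3(b) now gives an isomorphism $g_1:H^1(H,R)\to\ker g_2$.

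Let $g_4$ be induced by the inclusion of the fibre, and $g_5$ by $\pi$. An orbit in $\operatorname{Gal}(B,H)$ maps to the orbit of $\chi$ exactly when it meets $\pi^{-1}(\chi)$. This is exactness at the fifth term.

An element of $\operatorname{Pic}(B)$ that carries one point of $\pi^{-1}(\chi)$ to another must fix $\chi$. So the fibres of $g_4$ are the $\operatorname{Pic}(B)^H$-orbits, which includes exactness at $H^2(H,R)$. Finally, Lemma 4 identifies the $\operatorname{Pic}(B)$-orbits in $\operatorname{Gal}(B,H)$ with the $H$-Morita classes. ∎

**Lemma 5.** *Choose $m_i,n_i$ with $\sum m_in_i=1$. Then $r\mapsto\tilde r=\sum m_i\otimes r\otimes n_i$ is an isomorphism from $R$ onto the coefficient algebra of ${}^MA$. Its restriction to $Z$ is $\xi_M$.*

*Proof.* This is the bijection ${}_B\!\operatorname{Hom}_B(B,A)\to{}_B\!\operatorname{Hom}_B(B,{}^MA)$ induced by conjugation, and it is colinear. For $x=m\otimes a\otimes n$ we have
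$$\tilde rx=m\otimes ra\otimes n,\qquad x\tilde r=m\otimes ar\otimes n.\tag{7}$$
So the map is multiplicative and preserves relation (1), which determines the action. For $z\in Z$ we get $\tilde z=\sum m_izn_i=\xi_M(z)$. ∎

The next result extends [CM, Theorem 8.5].

**Corollary 6.** *Suppose that $C_A(B)=Z$, or that $H$ is cocommutative. Then $H^2(H,R)$ is a group under convolution, and*
$$g_3[M\otimes_BM']=g_3[M]*\xi_M(g_3[M']).$$
*In particular, if $C_A(B)=k$, there is an exact sequence of groups*
$$1\to H^1_\ell(H)\to\operatorname{Pic}^H(A)\to\operatorname{Pic}(B)^H\to H^2_\ell(H).$$

*Proof.* In both cases cochains take values in $Z$, and $Z\triangleleft H\subseteq Z$. The hypothesis passes to $A_\sigma$, which induces the same action on $Z$ by (1). So $A$ and $A_\sigma$ have the same cocycles and the same relation $\sim$.

Since $\tau$ takes values in $B$, formula (5) gives $(A_\sigma)_\tau=A_{\sigma*\tau}$. Hence $Z^2$ is closed under convolution. It is closed under inverses because $A$ is a twist of $A_\sigma$. The class of $(A_\sigma)_\tau$ depends only on $[A_\sigma]$ and $[\tau]$, so $H^2$ is a group.

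If ${}^MA\cong A_\sigma$, then $\xi_M$ is $H$-linear by Lemma 5, and (7) gives
$${}^M(A_\tau)=({}^MA)_{\xi_M\tau}\cong A_{\sigma*\xi_M\tau}.$$
This is the stated formula. When $R=k$, every $\xi_M$ is the identity. ∎

## 4. Proof of Theorem B

Fix a coefficient algebra $R$. By an *$R$-algebra* we mean a comodule algebra $X$ with a comodule algebra map $i:R\to X$ such that (1) holds in $X$. We usually omit $i$ from formulas. Morphisms are comodule algebra maps under $R$.

It suffices to check (1) on algebra generators of $X$. Relation (1) implies that $R$ commutes with $X^{\mathrm{co}H}$. Call $X$ *split* if $i$ has a right $R$-linear left inverse.

Let $X\langle s,t\rangle$ be obtained from $X$ by freely adjoining two variables that commute with $R$. Declaring them coinvariant makes it an $R$-algebra, and
$$\operatorname{Mor}(X\langle s,t\rangle,Y)=\operatorname{Mor}(X,Y)\times Y^{\mathrm{co}H}\times Y^{\mathrm{co}H}.\tag{8}$$

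**Lemma 7.** *If $X$ is a cleft split $R$-algebra, then $X\langle s,t\rangle$ is a cleft split Galois extension with coefficient algebra $R$.*

*Proof.* It is cleft because it contains $X$, and so it is Galois. It is split because setting $s=t=0$ retracts it onto $X$.

As a ring, $X\langle s,t\rangle$ is the tensor ring over $X$ of two copies of $X\otimes_RX$. It is therefore the direct sum, over words $w$ in $s$ and $t$, of the spaces $X^{\otimes_R(|w|+1)}$. Left multiplication by $s$ maps the $w$-component to the $sw$-component by $y\mapsto1\otimes y$. This map is injective, since multiplying the first two factors is a left inverse. The same holds on the right, and for $t$.

Let $c$ commute with $s$ and $t$, and let $W$ be the finite set of words at which $c$ has a nonzero component. Then $s^nW=Ws^n$ for all $n$. Taking $n$ large shows that every word in $W$ is a power of $s$. Likewise it is a power of $t$. So $c\in X$.

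Now $cs=sc$ says that $c\otimes1=1\otimes c$ in $X\otimes_RX$. Applying the splitting to the first factor gives $c\in R$. Thus the centralizer of the coinvariants is exactly $R$. By (1), its Miyashita–Ulbrich action is the given action. ∎

**Every $R$ occurs.** Let $D=H\otimes R$, with the diagonal coaction and the product
$$(h\otimes r)(g\otimes r')=hg_1\otimes(r\triangleleft g_2)r'.$$
The Yetter–Drinfeld condition shows that $\rho$ respects the relation $rg=g_1(r\triangleleft g_2)$, since both sides map to $g_1(r_0\triangleleft g_2)\otimes r_1g_3$. So $D$ is a comodule algebra. Relation (1) holds on $H$ by construction, and on $R$ by braided commutativity.

The algebra $D$ is cleft via $H\subseteq D$ and split via $\varepsilon\otimes\mathrm{id}$. By Lemma 7, $U=D\langle s,t\rangle$ is a cleft split Galois extension with coefficient algebra $R$.

For $\sigma\in Z^2(H,R)$, define $R_\sigma$ to be the coefficient algebra of $U_\sigma$, and write $\triangleleft_\sigma$ for its action. Its underlying comodule is $R$.

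**Lemma 8.** *Formula (5) defines an isomorphism of categories $X\mapsto X_\sigma$ from $R$-algebras to $R_\sigma$-algebras. Its inverse is twisting by some $\sigma'\in Z^2(H,R_\sigma)$.*

*Proof.* Colinearity of (5) follows from (2). The associativity computation in Proposition 3 uses only (1)–(3). So $X_\sigma$ is a comodule algebra receiving a map from $R_\sigma$, functorially in $X$. In $X_\sigma$ we have
$$r\circ x=x_0\,(r_0\triangleleft x_1)\,\sigma(r_1,x_2),$$
$$x_0\circ(r\triangleleft_\sigma x_1)=x_0\,(r\triangleleft_\sigma x_2)_0\,\sigma\bigl(x_1,(r\triangleleft_\sigma x_2)_1\bigr).$$
Each right side has the form $x_0f(x_1)$, with $f:H\to R$ independent of $X$. The two expressions agree when $X=U$, so the two maps $f$ agree by Lemma 1. Hence every $X_\sigma$ is an $R_\sigma$-algebra.

By §2, applied to $U_\sigma$, there is $\sigma'\in Z^2(H,R_\sigma)$ with $(U_\sigma)_{\sigma'}=U$. Expanding (5) twice shows that the product of $(X_\sigma)_{\sigma'}$ has the form $x_0y_0f(x_1,y_1)$, with $f$ independent of $X$. Taking $X=U$ gives $f=\varepsilon\otimes\varepsilon$. So $(X_\sigma)_{\sigma'}=X$. The other composite is treated in the same way, using $U_\sigma$ in place of $U$. ∎

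*Proof of Theorem B.* Let $A$ be a Galois extension with coefficient algebra $R$. Twisting does not change the centralizer of $B$ as a subspace, so Lemma 8 shows that $A_\sigma$ has coefficient algebra $R_\sigma$. In particular $R_\sigma$ does not depend on the choice of $U$. If $[\sigma]=g_3[M]$, then $A_\sigma\cong{}^MA$, and Lemma 5 gives $R_\sigma\cong R$. This proves the inclusion.

We now construct an extension for which equality holds.

*Step 1: a group of twists.* Consider all pairs $(\sigma,\phi)$, where $\sigma\in Z^2(H,R)$ and $\phi:R\to R_\sigma$ is an isomorphism. By Lemma 8, each pair defines an automorphism $(X,i)\mapsto(X_\sigma,i\phi)$ of the category of $R$-algebras. So the free group $\Gamma$ on these pairs acts on that category. The action changes neither the underlying comodules nor the underlying maps.

By Proposition 3 and induction on word length, each $\gamma U$ with $\gamma\in\Gamma$ is a Galois extension of $U^{\mathrm{co}H}$ with coefficient algebra $R$. It has the same underlying bimodule and comodule as $U$. It therefore has a normal basis, and so it is cleft.

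*Step 2: an invariant algebra.* The category of $R$-algebras has products. The product of a family $(X_\gamma)$ consists of the tuples $(x_\gamma)$ for which a single finite-dimensional subcoalgebra $C\subseteq H$ satisfies $\rho(x_\gamma)\in X_\gamma\otimes C$ for all $\gamma$. These tuples form a subalgebra of the Cartesian product. They carry a coaction because $\prod(X_\gamma\otimes C)=(\prod X_\gamma)\otimes C$. Every family of colinear maps out of a comodule lands in this subalgebra, which gives both the structure map from $R$ and the universal property.

Let $X$ be the product of the family $(\gamma U)_{\gamma\in\Gamma}$. It is split, through its projection to $U$.

It is also cleft. Choose cleaving maps $j_\gamma:H\to\gamma U$ with convolution inverses $\bar j_\gamma$. They satisfy
$$\rho j_\gamma(h)=j_\gamma(h_1)\otimes h_2,\qquad \rho\bar j_\gamma(h)=\bar j_\gamma(h_2)\otimes S(h_1).$$
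Hence $(j_\gamma(h))_\gamma$ and $(\bar j_\gamma(h))_\gamma$ lie in $X$, and they define a cleaving map and its inverse.

Automorphisms of a category preserve products. Reindexing the factors therefore gives $\gamma X\cong X$ for all $\gamma\in\Gamma$.

*Step 3: the extension.* Put $A=X\langle s,t\rangle$ and $B=A^{\mathrm{co}H}$. By Lemma 7, $A$ is a cleft Galois extension with coefficient algebra $R$. Since $\Gamma$ does not change coinvariants, (8) gives
$$\gamma A\cong(\gamma X)\langle s,t\rangle\cong A.$$

So whenever $R_\sigma\cong R$, there is a comodule algebra isomorphism $A_\sigma\to A$, which need not fix $B$ pointwise. It makes $A$ an invertible object of ${}_{A_\sigma}\mathcal M_A^H$. By Lemma 4, $A_\sigma\cong{}^MA$ over $B$ for some invertible $M$. Since $A_\sigma=A$ in $\mathcal B$, we have $[M]\in\operatorname{Pic}(B)^H$ and $g_3[M]=[\sigma]$. ∎

**Examples.** Take $R=k$, so that $R_\sigma=R$ for all $\sigma$. By Theorem B and Corollary 6, every Hopf algebra $H$ has a Galois extension with
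$$\operatorname{Pic}(B)^H/\operatorname{im}g_2\cong H^2_\ell(H).$$

* For the function algebras of certain finite groups, $H^2_\ell(H)$ is non-abelian [GK]. So the image of $g_2$ is not in general the kernel of a homomorphism to an abelian group, even when $Z=k$.
* For Sweedler's four-dimensional Hopf algebra over $\mathbb C$, one has $H^2_\ell(H)\cong(\mathbb C,+)$ [BC]. There are then classes in $\operatorname{Pic}(B)^H$ of which no positive power lifts to $A$. So Theorem D fails for general finite-dimensional $H$.

## 5. Proof of Theorem C

Let $H$ be cocommutative, and let $P$ be a quasi-Galois extension with product $\mu$. Put $P^n=P^{\otimes_Bn}$. The main task is to prove an analogue of Lemma 1 without associativity. For a vector space $V$, we regard $P\otimes V\in\mathcal B$ as a direct sum of copies of $P$. By cocommutativity, $\mathrm{can}:P^2\to P\otimes H$ is then an isomorphism in $\mathcal B$.

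**Lemma 9.** *Every endomorphism of $P$ in $\mathcal B$ has the form $\hat u(p)=p_0u(p_1)$ for a unique linear map $u:H\to Z$.*

*Proof.* Put $\gamma(h)=h^{[1]}\otimes h^{[2]}=\mathrm{can}^{-1}(1\otimes h)$. This element is $B$-central and coinvariant for the diagonal coaction.

We first show that the elements $ph^{[1]}\otimes h^{[2]}$ span $P^2$. Give $P^3$ the coaction
$$\delta(p\otimes q\otimes r)=p\otimes q_0\otimes r_0\otimes q_1r_1.$$
The bijection $(\mathrm{can}\otimes\mathrm{id})(\mathrm{id}\otimes\mathrm{can}):P^3\to P\otimes H\otimes H$ carries $\delta$ to the coproduct of the middle factor. It sends $p\otimes\gamma(h)$ to $p\otimes1\otimes h$. So the elements $p\otimes\gamma(h)$ span the $\delta$-coinvariants.

The bijection
$$\lambda:P^3\to P^2\otimes H,\qquad p\otimes q\otimes r\mapsto pq_0\otimes r\otimes q_1,$$
carries $\delta$ to $p\otimes r\otimes h\mapsto p\otimes r_0\otimes h_1\otimes h_2r_1$. Hence $\lambda^{-1}(p\otimes r_0\otimes S(r_1))$ is $\delta$-coinvariant. Its image under $\mu\otimes\mathrm{id}$ is $p\otimes r$. This proves the spanning claim.

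For $f\in\operatorname{End}_{\mathcal B}(P)$, put $u_f(h)=h^{[1]}f(h^{[2]})$. This element is $B$-central and coinvariant, so it lies in $Z$. Each $\hat u$ is a morphism in $\mathcal B$, and $u_{\hat u}=u$. It remains to show that $u_f=0$ implies $f=0$.

The map $\gamma$ is colinear for the coaction on its second factor, so
$$\mathrm{can}\,(\mathrm{id}\otimes f)\,\gamma(h)=u_f(h_1)\otimes h_2=0.$$
Thus $\mathrm{id}\otimes f$ kills every $\gamma(h)$, and hence every $ph^{[1]}\otimes h^{[2]}$. By the spanning claim, $\mathrm{id}\otimes f=0$. So $f(q)=\mu(1\otimes f(q))=0$. ∎

**Lemma 10.** *Let $\beta:P^n\to P$ be the left-bracketed product, or, for $n=3$, the right-bracketed product. Every morphism $P^n\to P$ in $\mathcal B$ has the form $x\mapsto\beta(x_0)f(x_1)$ for a unique $f:H^{\otimes n}\to Z$.*

*Proof.* The map
$$p^1\otimes\dots\otimes p^n\mapsto\beta(p^1\otimes p^2_0\otimes\dots\otimes p^n_0)\otimes p^2_1\otimes\dots\otimes p^n_1$$
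is an isomorphism $P^n\to P\otimes H^{\otimes(n-1)}$ in $\mathcal B$. Indeed, it is a composite of copies of $\mathrm{can}$, followed in the right-bracketed case by the bijection $h\otimes g\mapsto hS(g_1)\otimes g_2$.

By Lemma 9, each morphism $P\otimes H^{\otimes(n-1)}\to P$ has the form $p\otimes w\mapsto p_0F(p_1\otimes w)$ for a unique $F:H^{\otimes n}\to Z$. The corresponding morphism on $P^n$ has the stated form, with
$$f(h^1,\dots,h^n)=F(h^1h^2_1\cdots h^n_1,\,h^2_2,\dots,h^n_2).$$
This substitution is invertible by means of the antipode. ∎

*Proof of Theorem C.* Let $P$ represent $\chi$. Left multiplication by $z\in Z$ is an endomorphism of $P$ in $\mathcal B$. So Lemma 9 defines $z\triangleleft h\in Z$ by
$$zp=p_0(z\triangleleft p_1).$$
This depends only on $\chi$. Expanding $(zz')p=z(z'p)$ and $z(pq)=(zp)q$, and using uniqueness in Lemmas 9 and 10, shows that $Z$ is a right $H$-module algebra.

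By Lemma 10 there is a unique $\omega:H^{\otimes3}\to Z$ with
$$p(qr)=\bigl((p_0q_0)r_0\bigr)\,\omega(p_1,q_1,r_1).$$
Each bracketing is a basis of the rank one module $\operatorname{Hom}_{\mathcal B}(P^3,P)$ over the commutative algebra $\operatorname{Hom}(H^{\otimes 3},Z)$. So $\omega$ is invertible. Setting one of $p,q,r$ equal to $1$ shows that $\omega$ is normalized.

In the rest of this proof we omit Sweedler indices, as cocommutativity permits. Reduce $p(q(rs))$ to left-bracketed form in two ways: through $(pq)(rs)$, and through $p((qr)s)$ and $(p(qr))s$. Lemma 10 for $n=4$ gives
$$\omega(hg,l,n)\,\omega(h,g,ln)=(\omega(h,g,l)\triangleleft n)\,\omega(h,gl,n)\,\omega(g,l,n).$$
So $\omega$ is a Sweedler 3-cocycle.

Consider another quasi-Galois structure on the object $P$. We may transport it along multiplication by a unit of $Z$, which does not change its 3-cocycle, so that it has the same unit. By Lemma 10, applied to both structures, its product is $(p_0q_0)\sigma(p_1,q_1)$ with $\sigma$ normalized and invertible.

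Conversely, every such $\sigma$ gives a quasi-Galois structure, because the new canonical map is $\mathrm{can}$ composed with the bijection $x\mapsto x_0\sigma(x_1)$. The new 3-cocycle is
$$\omega(h,g,l)\,\sigma(g,l)\,\sigma(h,gl)\,\sigma^{-1}(hg,l)\,(\sigma^{-1}(h,g)\triangleleft l),$$
which is $\omega$ times the coboundary of $\sigma$.

Normalized cochains compute Sweedler cohomology [Sw]. Hence $o(\chi)=[\omega]$ is well defined, and it is trivial exactly when some quasi-Galois structure on $P$ is associative.

Formula (7) holds in ${}^MP$ for elements of $Z$, as an identity of bimodule actions. So conjugation by $M$ transports both $\triangleleft$ and $\omega$ along $\xi_M$. It follows that $\Pi$ acts on $\operatorname{Gal}_0$ and $\operatorname{Col}_0$, and that $o$ is $\Pi$-equivariant. It also follows that any $M$ carrying one point of $\operatorname{Col}_0$ to another lies in $\Pi$.

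Exactness through $\operatorname{Gal}_0/\Pi$ now follows from Theorem A. Exactness at $\operatorname{Col}_0/\Pi$ follows from the vanishing criterion, since $\Pi$ fixes the trivial class of $H^3(H,Z)$. ∎

## 6. Proof of Theorem D

With right multiplication and the coaction $h\mapsto h_2\otimes S(h_1)h_3$, the space $H$ is a Yetter–Drinfeld module, and $\varepsilon:H\to k$ is a surjective morphism. It splits by semisimplicity. So there is $\Lambda\in H$ with
$$\varepsilon(\Lambda)=1,\qquad \Lambda h=\varepsilon(h)\Lambda,\qquad\Lambda_2\otimes S(\Lambda_1)\Lambda_3=\Lambda\otimes1.$$
In any Galois extension, put $e=e^1\otimes e^2=\mathrm{can}^{-1}(1\otimes\Lambda)$. Then $e^1e^2=1$. We have $ae=ea$, since $\mathrm{can}$ sends both sides to $a\otimes\Lambda$. By (6), $e$ is coinvariant for the diagonal coaction.

By Lemma 1, the spaces $\operatorname{Hom}_{\mathcal B}(A^n,A)$ are finite-dimensional. The products $\hat\sigma$ with $\sigma\in Z^2(H,R)$ form a locally closed subvariety $V$ of $\operatorname{Hom}_{\mathcal B}(A^2,A)$. Let $G$ be the group of automorphisms of $A$ in $\mathcal B$ that fix $1$. It is open in an affine space, so it is a connected algebraic group. Its orbits on $V$ are the elements of $H^2(H,R)$.

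Fix $v\in V$, and use the product $v$ and its element $e$. A tangent vector $f\in T_vV$ satisfies $f(a,1)=0$ and
$$xf(a,b)-f(xa,b)+f(x,ab)-f(x,a)b=0.$$
Put $g(a)=e^1f(e^2,a)$. This is an endomorphism in $\mathcal B$ with $g(1)=0$, so it lies in $\operatorname{Lie}G$. Substitute $x=e^2$, multiply on the left by $e^1$, and use $ea=ae$. This gives
$$f(a,b)=ag(b)-g(ab)+g(a)b.$$
Thus the differential of the orbit map is onto $T_vV$. Consequently
$$\dim Gv\ge\dim T_vV\ge\dim_vV,$$
and the closure of $Gv$ is an irreducible component of $V$. Distinct orbits have distinct closures, so there are finitely many orbits. Hence $H^2(H,R)$ is finite.

The group $\operatorname{Aut}^H_B(A)$ is closed in $G$. Each element $d$ of its Lie algebra is a derivation that is a morphism in $\mathcal B$. The element $z=e^1d(e^2)$ is coinvariant and $B$-central, so $z\in Z$. Moreover,
$$az=e^1d(e^2a)=za+d(a).$$
So the conjugation homomorphism $Z^\times\to\operatorname{Aut}_B^H(A)$ has surjective differential, and its image has finite index. By Proposition 3(b), $H^1(H,R)$ is finite.

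The statements about $g_2$ now follow from Theorem A. ∎

## 7. Comparison with the Caenepeel–Marcus sequence

Let $H$ be cocommutative. In [CM] the left action $h\cdot z=z\triangleleft S(h)$ is used. The map $f\mapsto f^\flat$, where $f^\flat(w)=(\mu w_1)\cdot f(w_2)$, identifies the right-handed Sweedler complex with the left-handed one. We check that the groups $\operatorname{Pic}(B)^H$ agree, and that the maps agree under $f\mapsto(f^\flat)^{-1}$.

**The stable subgroup.** Let $L=A\,\square_HA^{\mathrm{op}}$. This is the space of diagonal coinvariants in $A\otimes A$, with the coaction of the first factor. In [CM], stability of $M$ means that there are isomorphisms $\varphi_M:L\otimes_{B^e}M\to M\otimes H$ and $\varphi_N$ in $\mathcal B$ that are compatible with the Morita pairings.

Write $\ell\cdot m=(\mathrm{id}\otimes\varepsilon)\varphi_M(\ell\otimes m)$; this determines $\varphi_M$. Compatibility says that the pairing carries the operation
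$$(a\otimes a')\cdot(m\otimes n)=(a_0\otimes a_1^{[1]})\cdot m\ \otimes\ (a_1^{[2]}\otimes a')\cdot n\tag{9}$$
to $(a\otimes a')\cdot b=aba'$, and likewise for $N\otimes_BM$.

For $X\in\mathcal B$, let $\Psi(X)=(X\otimes_BA)^{\mathrm{co}H}$, with the coaction coming from $X$. Descent gives $\Psi(X)\otimes_BA\cong X\otimes_BA$. Under this isomorphism, the coaction of the last factor of $X\otimes_BA$ becomes
$$w\otimes a\mapsto w_0\otimes a_0\otimes S(w_1)a_1.$$
Its coinvariants recover $X$, whose own coaction is the restriction of $\mathrm{id}\otimes\rho_A$. So $\Psi(X)$ determines $X$ up to isomorphism in $\mathcal B$.

Since $(-)^{\mathrm{co}H}$ is an equivalence on $\mathcal M_A^H$, it commutes with $-\otimes_{B^e}M$. Hence $\Psi(A\otimes_BM)\cong L\otimes_{B^e}M$. The bijection $a\otimes a'\mapsto a_0a'\otimes a_1$ gives $\Psi(M\otimes_BA)\cong M\otimes H$. So stability in the sense of [CM] implies $A\otimes_BM\cong M\otimes_BA$.

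Conversely, an isomorphism $\theta_M:A\otimes_BM\to M\otimes_BA$ gives $\varphi_M=\Psi(\theta_M)$, with
$$(a\otimes a')\cdot m=\theta_M(a\otimes m)a'\in M\otimes1.$$
As $M$ is invertible, we can choose $\theta_N$ so that $(M\otimes\theta_N)(\theta_M\otimes N)$ corresponds to $\mathrm{id}_A$ under the pairing. The same then holds with $M$ and $N$ interchanged, because $(mn)m'=m(nm')$. The identity $a_0a_1^{[1]}\otimes a_1^{[2]}=1\otimes a$ shows that (9) is the operation attached to this composite. So the compatibility conditions hold, and the two groups $\operatorname{Pic}(B)^H$ coincide.

**The maps.** The map $g_2$ is the same in both papers. On the coinvariants of ${}_{\hat u}A$, the algebra $L$ acts by $(a\otimes a')\cdot b=a_0u(a_1)ba'$. This is the formula for $g_1(\alpha)$ in [CM, §7], with $\alpha=u\circ S=(u^\flat)^{-1}$.

For $g_3$, choose an isomorphism $j:A_\sigma\to{}^MA$ over $B$, and put $\theta_M(a\otimes m)=j(a)(m\otimes1)$. Then
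$$\ell\cdot(\ell'\cdot m)=(\ell_0\ell'_0)\cdot(\sigma(\ell_1,\ell'_1)m).$$
The cleaving map $t$ of [CM] has convolution inverse given by $\bar t(h)(1\otimes m)=h^{[1]}\otimes h^{[2]}\cdot m$, where $h^{[1]}\otimes h^{[2]}$ now refers to the Galois extension $L$. In their opposite endomorphism algebra, the last display becomes
$$\bar t(g)\bar t(h)=\sigma(h_1,g_1)\,\bar t(h_2g_2).$$
By [CM, Proposition 7.3], $t(h_1)z\bar t(h_2)=h\cdot z$. Therefore their cocycle $t(h_1)t(g_1)\bar t(h_2g_2)$ equals $(\sigma^\flat)^{-1}(h,g)$, as claimed.
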